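\documentclass[10pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ed}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\hatuchi}{\underline{\hat{\chi}}}
\newcommand{\uH}{\underline{\mathcal{H}}}
\newcommand{\us}{\underline{s}}
\newcommand{\uf}{\underline{f}}
\newcommand{\sg}{\slashed{g}}
\newcommand{\cg}{\mathring{g}}
\newcommand{\cD}{\mathring{\Delta}}
\newcommand{\cn}{\mathring{\nabla}}
\newcommand{\tg}{\tilde{g}}
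\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\eps}{\epsilon}

\title{\textsc{Linearised Constant Mass Aspect Function Foliation via Conformal Product Structure of Schwarzschild Spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le's theorem on the linearised asymptotic geometry of the constant mass aspect function foliation in a Schwarzschild spacetime, when the initial leaf moves inside the event horizon. The explicit spectrum and the variation of the Bondi energy-momentum vector are included. We use that the spacetime is conformal to the product of a Lorentzian plane and the unit sphere. In the product, the linearised equation of the foliation follows from a single covariant derivative in the plane. An appendix shows that the limit at null infinity commutes with the linearisation.
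\end{abstract}

\tableofcontents

\section{Introduction}\label{sec 1}

This paper is concerned with the response, at null infinity, of a constant mass aspect function foliation in a Schwarzschild spacetime to a small displacement of its initial leaf.

Foliations of this kind go back to Christodoulou and Klainerman \cite{CK1993} on spacelike hypersurfaces, and to Christodoulou and Sauter on null hypersurfaces, see \cite{S2008}. In vacuum the Hawking mass is monotone along the null version when the expansions have the right signs, which suggests a way to the null case of the Penrose inequality \cite{P1973}. To identify the limit of the Hawking mass with a Bondi energy, one needs the leaves to become round. Christodoulou and Sauter proposed to achieve this by moving the null hypersurface. Alexakis \cite{A2015} carried out such a deformation for the luminosity foliation. For the constant mass aspect function foliation, Le \cite{L2022} solved the linearised problem in a Schwarzschild spacetime, and later proved global existence of the foliation in perturbed Schwarzschild spacetimes \cite{L2024}.

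We reprove the two main results of \cite{L2022}, theorems 11.1 and 12.1 there. Let $V$ be the $4$-dimensional span of the spherical harmonics of degrees $0$ and $1$.

\begin{theorem}[Sketch of theorem \ref{thm 5.2}]
An infinitesimal displacement of a spherically symmetric initial leaf along the event horizon changes the limit metric of the foliation conformally. The operator taking the displacement to the variation of the limit Gauss curvature is self-adjoint and bounded from $H^2$ to $L^2$, with kernel $V$ and image $V^{\perp}$.
\end{theorem}

\begin{theorem}[Sketch of theorem \ref{thm 6.1}]
Displacements in $V$ leave the Bondi energy and the Bondi mass fixed to first order. They realise every variation of the linear momentum, and only the constant ones leave it fixed.
\end{theorem}

The only earlier proof that we know is the one in \cite{L2022}. It works in double null coordinates and transforms the connection coefficients and curvature components twice, first to the perturbed hypersurface and then to a leaf in it. These formulae are then linearised. We avoid all of this by passing to the metric $r^{-2}g$, which is a product. To first order in the perturbation, three things happen.
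\begin{enumerate}[label=\alph*.]
\item Every leaf is a unit sphere in the product metric.
\item Its torsion is the pull back of the connection form of the $2$-dimensional Lorentzian factor.
\item The rest of the mass aspect function equals $2m/r^3$, by a symmetry of order two.
\end{enumerate}
This is lemma \ref{lem 4.2}, and it gives at once a scalar equation for the conformal factor of the leaves. Both theorems then come down to the integral $\int_0^1(3t-2)e^{3t/\lambda}\,\ed t$. The proof occupies sections \ref{sec 3}--\ref{sec 6} and uses no result of \cite{L2022}.

Several ingredients are borrowed. The conformal treatment of null infinity is due to Penrose \cite{P1965}, and the product form of the rescaled Schwarzschild metric is well known, see for example \cite{HS2018}. Describing the foliation through an elliptic equation for its lapse is the method of \cite{S2008}. Our scalar equation is equivalent, after a change of unknown, to equations (9.1), (9.2) of \cite{L2022}; the contribution here is the way to reach it. The separation into spherical harmonics, and the treatment of the first eigenfunctions in section \ref{sec 6}, follow \cite{L2022}.

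\section{Constant mass aspect function foliation}\label{sec 2}

In this section we fix the definitions, which are those of \cite{S2008}, \cite{L2022}.

\subsection{Mass aspect function of a leaf}

Let $\Sigma$ be a spacelike sphere in a spacetime $(M,g)$, with induced metric $\sg$, Gauss curvature $K$ and area $4\pi R^2$. For null normals $L,\uL$ with $g(L,\uL)=2$ and tangent vectors $X,Y$, put
\[
\chi(X,Y)=g(\nabla_XL,Y),\qquad \uchi(X,Y)=g(\nabla_X\uL,Y),\qquad \eta(X)=\tfrac12 g(\nabla_X\uL,L).
\]
The torsion $\eta$ is characterised by the fact that $\eta(X)\uL$ is the normal part of $\nabla_X\uL$. Hence multiplying $\uL$ by a nowhere vanishing function $a$ adds $\ed\log|a|$ to $\eta$.

\begin{definition}
The mass aspect function of $\Sigma$ relative to $\uL$ is
\begin{equation}\label{eqn 2.1}
\mu=\nu-\dv_{\sg}\eta,\qquad\text{where}\quad \nu=K-\tfrac14\tr\chi\,\tr\uchi .
\end{equation}
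A foliation $\{\Sigma_u\}$ of a null hypersurface by spacelike spheres is a constant mass aspect function foliation if $\mu$, relative to the null generator with $\uL u=1$, is constant on every leaf.
\end{definition}

A change of the label $u$ multiplies $\uL$ by a nonzero constant on each leaf, so it affects neither $\eta$ nor $\mu$. The function $\nu$ depends only on $\Sigma$. With $\sec$ the sectional curvature of $g$, and $\hat\chi,\hatuchi$ the trace-free parts of $\chi,\uchi$ (the shears), the Gauss equation reads
\begin{equation}\label{eqn 2.2}
\nu=\sec(T\Sigma)-\tfrac12(\hat\chi,\hatuchi)_{\sg}.
\end{equation}

\subsection{Asymptotic geometry and energy-momentum vector}

As the leaves tend to null infinity, consider the limits
\begin{equation}\label{eqn 2.3}
g_\infty=\lim R^{-2}\sg,\qquad K_\infty=\lim R^2K,\qquad N=\lim R^3\nu .
\end{equation}
In a Schwarzschild spacetime we identify each leaf with $\Sp$ by the angular coordinate, as in \cite{L2022}. The function $N$ is defined there through the right hand side of \eqref{eqn 2.2}, with $\sec(T\Sigma)$ written as $-\rho$.

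The foliation is called asymptotically round, or an asymptotic reference frame, if $K_\infty=1$. In that case choose functions $Y^1,Y^2,Y^3$ with
\begin{equation}\label{eqn 2.4}
\Delta_{g_\infty}Y^i=-2Y^i,\qquad \int Y^iY^j\dvol_{g_\infty}=\frac{4\pi}{3}\delta^{ij}.
\end{equation}
The Bondi energy, the linear momentum and the Bondi mass are
\begin{equation}\label{eqn 2.5}
E=\frac1{8\pi}\int N\dvol_{g_\infty},\qquad
P^i=\frac1{8\pi}\int Y^iN\dvol_{g_\infty},\qquad
m_B=\sqrt{E^2-|P|^2}.
\end{equation}

\section{Schwarzschild spacetime as a conformal product}\label{sec 3}

In this section we introduce the product metric and record the two identities needed later.

\subsection{Product metric}

Let $\cg$ be the unit round metric on $\Sp$, with connection $\cn$ and Laplacian $\cD$, and write $\vartheta$ for a point of $\Sp$. In ingoing Eddington--Finkelstein coordinates, the Schwarzschild metric with horizon radius $r_0=2m$ is
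\[
g=-\Big(1-\frac{r_0}{r}\Big)\ed v^2+2\,\ed v\,\ed r+r^2\cg .
\]
Set $w=v/(2r_0)$ and $y=r_0/r$. The optical function $\us$ of \cite{L2022} is $v/2=r_0w$. We have
\begin{equation}\label{eqn 3.1}
\tg:=r^{-2}g=q+\cg,\qquad q=-4y^2(1-y)\,\ed w^2-4\,\ed w\,\ed y .
\end{equation}
This is a smooth Lorentzian product metric on $\mathbb{R}^2\times\Sp$. The event horizon is $\{y=1\}$ and past null infinity is $\{y=0\}$.

Let $\tn$ be the connection of $\tg$. The $1$-form $\tg(\partial_y,\cdot)=-2\,\ed w$ is closed, so its covariant derivative is $\frac12\mathcal{L}_{\partial_y}\tg=-2(2y-3y^2)\,\ed w^2$. Thus for every vector $X$,
\begin{equation}\label{eqn 3.2}
\tn_X\partial_y=(2y-3y^2)\,\ed w(X)\,\partial_y .
\end{equation}

\subsection{Torsion in the product metric}

Let $n$ be a null normal of a spacelike sphere in $\{y>0\}$, and let $\zeta$ be its torsion with respect to $\tg$. For a tangent vector $X$ we have $\tg(X,n)=0$, so the rule for a conformal change of the connection gives
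\[
\nabla_Xn=\tn_Xn+(X\log r)\,n+(n\log r)\,X .
\]
Taking normal parts, the torsion of $n$ with respect to $g$ is $\zeta+\ed\log r=\zeta-\ed\log y$. Therefore, for a positive function $a$,
\begin{equation}\label{eqn 3.3}
\uL=a\,y\,n\qquad\Longrightarrow\qquad \eta=\zeta+\ed\log a .
\end{equation}

\section{Linearised perturbation of foliation}\label{sec 4}

In this section we derive the linearised equation of the foliation and solve it.

\subsection{Parameterisation of perturbed foliation}

Fix $h\in C^\infty(\Sp)$. The initial leaf is the marginally trapped sphere $\{y=1,\ w=\eps h(\vartheta)\}$, whose area radius is $r_0$. Let $\uH^\eps$ be the null hypersurface through it which is transversal to the horizon, so that $\uH^0=\{w=0\}$. Consider the constant mass aspect function foliation of $\uH^\eps$ starting from this leaf. We label the leaves by $x=r_0/R\in(0,1]$ and use $(x,\vartheta)$ as coordinates on $\uH^\eps$. Our unknown is the function $\varphi(\eps,x,\vartheta)$ defined by
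\begin{equation}\label{eqn 4.1}
r=Re^{\varphi},\qquad\text{equivalently}\qquad y=xe^{-\varphi}.
\end{equation}
It vanishes for $x=1$. It also vanishes for $\eps=0$, when the leaves are spheres of symmetry. We write $\delta=\partial_\eps|_{\eps=0}$ and $\phi=\delta\varphi$.

In \cite[subsection 11.1]{L2022}, a linearised perturbation at null infinity is defined by linearising on each leaf and then taking the limit. We shall calculate in the same order. The next proposition says that the result is also the true derivative of the limit, and it has no other role in the proof. It is proved in appendix \ref{appen A}.

\begin{proposition}\label{pro 4.1}
Let $k\geq5$. For small $|\eps|$ the above foliation exists and is unique. The coordinates $w,y$ of its leaves and the function $\varphi$ are $C^k$ in $(\eps,x,\vartheta)$ up to $x=0$, while $R^{-2}\sg$, $R^2K$ and $R^3\nu$ are $C^{k-2}$ up to $x=0$. In particular the limits \eqref{eqn 2.3} exist and commute with $\delta$.
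\end{proposition}

\subsection{Geometry of a leaf to first order}

Let $n$ be the null generator of $\uH^\eps$ with $\ed y(n)=1$. On a leaf, let $\gamma$ be the metric induced by $\tg$, and $\zeta$ the torsion of $n$ with respect to $\tg$. The symbols $O(\eps)$, $O(\eps^2)$ denote Taylor remainders in $\eps$, and they keep their order when differentiated in the other variables.

\begin{lemma}\label{lem 4.2}
On the leaf with label $x>0$,
\[
\gamma=\cg+O(\eps^2),\qquad
\zeta=\eps\,(2x-3x^2)\,\ed h+O(\eps^2),\qquad
\nu=\frac{r_0}{r^3}+O(\eps^2).
\]
\end{lemma}

\begin{proof}
a. Along the leaf, $\ed w$ and $\ed y$ are $O(\eps)$. So $q$ restricts to $O(\eps^2)$, which is the first formula.

b. Write $n=\partial_y+\alpha\,\partial_w+Z$ with $Z$ tangent to the factor $\Sp$. Both $\alpha$ and $Z$ are $O(\eps)$. Since $n$ is null,
\[
4\alpha=|Z|_{\cg}^2-4y^2(1-y)\alpha^2=O(\eps^2).
\]
Thus along a generator $w$ changes by $O(\eps^2)$ and $\vartheta$ by $O(\eps)$. Hence $w=\eps h(\vartheta)+O(\eps^2)$ on every leaf.

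Let $n^*$ be the null normal of the leaf with $\tg(n,n^*)=2$, and let $X$ be a coordinate vector field of the leaf. Because $\tg$ is a product, $\tn_XZ$ is tangent to $\Sp$. This vector and the $\Sp$-component of $n^*$ are both $O(\eps)$, so $\tg(\tn_XZ,n^*)=O(\eps^2)$. By \eqref{eqn 3.2},
\[
\zeta(X)=\tfrac12\tg(\tn_Xn,n^*)=\tfrac12(2y-3y^2)\,\ed w(X)\,\tg(\partial_y,n^*)+O(\eps^2).
\]
As $y=x+O(\eps)$ and $\tg(\partial_y,n^*)=2+O(\eps)$, the second formula follows.

c. Both shears are $O(\eps)$, so \eqref{eqn 2.2} gives $\nu=\sec(T\Sigma)+O(\eps^2)$. At a point of the leaf, let $\Pi$ be the tangent plane of the sphere of symmetry through that point. The tangent plane of the leaf is the graph of a linear map $S:\Pi\to\Pi^\perp$ with $S=O(\eps)$. The rotation by the angle $\pi$ which fixes the point is an isometry of $g$. It acts as $-1$ on $\Pi$ and as $+1$ on $\Pi^\perp$, so it takes the graph of $S$ to the graph of $-S$. The sectional curvature is therefore an even function of $S$, and $\sec(T\Sigma)=\sec(\Pi)+O(\eps^2)$. Finally, \eqref{eqn 2.2} applied to the sphere of symmetry gives $\sec(\Pi)=r^{-2}\big(1-g(\nabla r,\nabla r)\big)=r_0/r^3$.
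\end{proof}

\subsection{Linearised equation and its solution}

By \eqref{eqn 4.1} and lemma \ref{lem 4.2},
\begin{equation}\label{eqn 4.2}
R^{-2}\sg=e^{2\varphi}\gamma=(1+2\eps\phi)\,\cg+O(\eps^2),\qquad
R^3\nu=r_0(1-3\eps\phi)+O(\eps^2).
\end{equation}
The metric $R^{-2}\sg$ has area $4\pi$, so $\phi(x,\cdot)$ has mean zero for every $x$.

We compute $\mu$ with the label $\log x$. The corresponding generator is $\uL=x\partial_x+O(\eps)$ in the coordinates $(x,\vartheta)$. It equals $a\,y\,n$ with
\[
a=\uL\log y=1-\uL\varphi=1-\eps\,x\,\partial_x\phi+O(\eps^2).
\]
By \eqref{eqn 3.3} and lemma \ref{lem 4.2},
\[
\eta=-\eps\,x\,\ed\big(\partial_x\phi+(3x-2)h\big)+O(\eps^2).
\]
Substituting this and \eqref{eqn 4.2} into \eqref{eqn 2.1}, and using $Rx=r_0$, we find
\[
r_0^{-1}R^3\mu=1+\eps\Big[\cD\big(\partial_x\phi+(3x-2)h\big)-3\phi\Big]+O(\eps^2).
\]
The bracket is constant on each leaf and has mean zero, so it vanishes. The linearised equation of the foliation is therefore
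\begin{equation}\label{eqn 4.3}
\cD\big(\partial_x\phi+(3x-2)h\big)=3\phi,\qquad \phi(1,\cdot)=0 .
\end{equation}

Let $h_l,\phi_l$ be the components of $h,\phi$ in the spherical harmonics of degree $l$, and let $\lambda_l=l(l+1)$. The component of $\phi$ of degree $0$ vanishes. For $l\geq1$, equation \eqref{eqn 4.3} reads $\partial_x\phi_l+\frac{3}{\lambda_l}\phi_l=-(3x-2)h_l$, whence
\[
\phi_l(x,\cdot)=h_l\int_x^1(3t-2)\,e^{3(t-x)/\lambda_l}\,\ed t .
\]
These integrals are bounded uniformly in $l$ and $x$. So as $x\to0$, the function $\phi(x,\cdot)$ converges in every Sobolev norm to
\begin{equation}\label{eqn 4.4}
\phi_\infty=\sum_{l\geq1}\tau_l\,h_l,\qquad
\tau_l=\int_0^1(3t-2)\,e^{3t/\lambda_l}\,\ed t
=\frac{\lambda_l}{3}\Big[\lambda_l+2-(\lambda_l-1)\,e^{3/\lambda_l}\Big].
\end{equation}

\section{Linearised perturbation of asymptotic geometry}\label{sec 5}

In this section we prove the main theorem. It remains only to bound the numbers $\tau_l$.

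\begin{lemma}\label{lem 5.1}
For all $l\geq1$ we have $-\frac12<\tau_l\leq\tau_1=\frac23\big(4-e^{3/2}\big)<0$.
\end{lemma}

\begin{proof}
Since $\int_0^1(3t-2)\,t^j\,\ed t=\frac{j-1}{(j+1)(j+2)}$, expanding the exponential gives
\[
\tau_l=-\frac12+\sum_{j\geq2}\frac{j-1}{(j+2)!}\Big(\frac3{\lambda_l}\Big)^j .
\]
Hence $\tau_l$ decreases to $-\frac12$ as $l$ increases. The value of $\tau_1$ comes from \eqref{eqn 4.4}, and it is negative because $e^3>16$.
\end{proof}

For a small function $\uf$ on $\Sp$, let $\bfg(\uf)$ and $\bfk(\uf)$ be the limits $g_\infty$ and $K_\infty$ of the foliation starting from the marginally trapped sphere $\{r=r_0,\ \us=\uf\}$. Let $\delta\bfg,\delta\bfk$ be the linearisations of these maps at $\uf=0$. The family in section \ref{sec 4} is $\uf=\eps r_0h$.

\begin{theorem}[{\cite[theorem 11.1]{L2022}}]\label{thm 5.2}
Let $V^\perp$ be the orthogonal complement of $V$ in $L^2(\Sp,\cg)$.
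\begin{enumerate}[label=\alph*.]
\item $\delta\bfg$ is a linear conformal deformation of $\cg$, and $\delta\bfk$ is the variation of the Gauss curvature under $\delta\bfg$. Both vanish on constants. On a spherical harmonic $Y_l$ of degree $l\geq1$, with $\tau_l$ given by \eqref{eqn 4.4},
\begin{equation}\label{eqn 5.1}
\delta\bfg(r_0Y_l)=2\tau_l\,Y_l\,\cg,\qquad
\delta\bfk(r_0Y_l)=(\lambda_l-2)\,\tau_l\,Y_l .
\end{equation}
\item $\delta\bfk$ extends to a bounded map $H^2(\Sp,\cg)\to L^2(\Sp,\cg)$, self-adjoint as an operator in $L^2$ with domain $H^2$. Its kernel is $V$ and its image is $V^\perp$. It restricts to a bijection $H^2\cap V^\perp\to V^\perp$ with bounded inverse.
\item The foliation remains an asymptotic reference frame on the linearised level if and only if the perturbation of the initial leaf lies in $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Gauss curvature of $e^{2\eps\phi}\cg$ is $e^{-2\eps\phi}(1-\eps\cD\phi)$. So by \eqref{eqn 4.2}, we have $\delta(R^{-2}\sg)=2\phi\,\cg$ and $\delta(R^2K)=-(\cD+2)\phi$. Letting $x\to0$,
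\[
\delta\bfg(r_0h)=2\phi_\infty\,\cg,\qquad \delta\bfk(r_0h)=-(\cD+2)\phi_\infty .
\]
Together with \eqref{eqn 4.4}, this proves a.

Thus $\delta\bfk$ is diagonal in the spherical harmonics with real eigenvalues $k_l$, and $k_0=k_1=0$. For $l\geq2$ we have $\lambda_l\geq6$, so lemma \ref{lem 5.1} gives
\[
\tfrac23|\tau_1|\,\lambda_l\leq r_0|k_l|\leq\tfrac12\lambda_l .
\]
The squared $H^2$ norm of $h$ is equivalent to $\sum_l(1+\lambda_l)^2\|h_l\|_{L^2}^2$. The upper bound therefore gives the boundedness, and the lower bound gives the kernel and a bounded inverse defined on all of $V^\perp$. The two bounds also show that $H^2$ is the maximal domain in $L^2$ of this real diagonal operator, so it is self-adjoint. This proves b.

Finally, the linearisation of the condition $K_\infty=1$ is $\delta\bfk(r_0h)=0$, so c follows from b.
\end{proof}

\section{Linearised perturbation of energy-momentum vector}\label{sec 6}

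In this section we take $h\in V$ and linearise \eqref{eqn 2.5}. Let $Y^1,Y^2,Y^3$ be the Cartesian coordinates on $\Sp$, and write $h=c_0+\sum_ic_iY^i$. By \eqref{eqn 4.2} and \eqref{eqn 4.4}, the unperturbed value of $N$ is $r_0$, and
\begin{equation}\label{eqn 6.1}
\phi_\infty=\tau_1\sum_{i=1}^3c_iY^i,\qquad
\delta N=-3r_0\phi_\infty,\qquad
\delta(\mathrm{dvol}_{g_\infty})=2\phi_\infty\dvol_{\cg}.
\end{equation}
The functions $Y^i$ have to vary with the metric. As in \cite{L2022}, we call variations $\delta Y^i$ admissible if they solve the linearisation of \eqref{eqn 2.4}. Such variations exist. Indeed $\cn^2\phi_\infty=-\phi_\infty\cg$, so $2\phi_\infty\cg$ is the Lie derivative of $\cg$ along $-\cn\phi_\infty$, and we may take for $\delta Y^i$ the derivative of $Y^i$ along this vector field.

\begin{theorem}[{\cite[theorem 12.1]{L2022}}]\label{thm 6.1}
For the perturbation $r_0\big(c_0+\sum_ic_iY^i\big)\in V$ of the initial leaf and any admissible $\delta Y^i$,
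\[
\delta E=0,\qquad \delta P^i=\tfrac13\big(e^{3/2}-4\big)\,c_i\,r_0,\qquad \delta m_B=0 .
\]
In particular $\delta P:V\to\mathbb{R}^3$ is surjective, and its kernel consists of the constants.
\end{theorem}

\begin{proof}
All integrals are with respect to $\cg$. By \eqref{eqn 6.1}, $8\pi\,\delta E=-r_0\int\phi_\infty=0$. The linearised eigenvalue equation is $\cD\,\delta Y^i+4\phi_\infty Y^i=-2\,\delta Y^i$, and integrating it gives $\int(\delta Y^i+2\phi_\infty Y^i)=0$. Hence
\[
\delta P^i=\frac{r_0}{8\pi}\int\big(\delta Y^i+2\phi_\infty Y^i-3\phi_\infty Y^i\big)
=-\frac{3r_0}{8\pi}\int\phi_\infty Y^i=-\frac12\tau_1c_ir_0 .
\]
By lemma \ref{lem 5.1}, $-\frac12\tau_1=\frac13(e^{3/2}-4)\neq0$. The unperturbed momentum is zero, so $\delta m_B=\delta E=0$.
\end{proof}

\begin{remark}
One may instead move the initial leaf inside $\{w=0\}$, to $r=r_0(1+\eps f)$. The linearised equation is then \eqref{eqn 4.3} with $h=0$, and with $\phi(1,\cdot)$ equal to $f$ minus its mean. This replaces $\tau_l$ by $e^{3/\lambda_l}\in(1,e^{3/2}]$, and the same arguments give remarks 11.2 and 12.2 of \cite{L2022}.
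\end{remark}

\section{Outlook on perturbed Schwarzschild spacetime}\label{sec 7}

The application to the null Penrose inequality requires a version of theorem \ref{thm 5.2} in the perturbed spacetimes of \cite{L2024}. Our argument does not cover them. The product structure comes from spherical symmetry, and the appendix uses that $\tg$ is smooth across null infinity, which is not assumed in \cite{L2024}. It would be interesting to know how little regularity at null infinity suffices to treat the foliation by an ordinary differential equation such as \eqref{eqn A.2} below.

\appendix
\section{Proof of proposition \ref{pro 4.1}}\label{appen A}

For existence results in more general spacetimes see \cite{S2008}, \cite{L2024}. Here we show that, in the product metric, the foliation solves an ordinary differential equation which is regular at null infinity. We use three standard facts.
\begin{enumerate}[label=(\roman*)]
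\item Composition on the left with a smooth function is a smooth map on the H\"older spaces $C^{j,1/2}(\Sp)$.
\item $\cD$ is an isomorphism between the functions of mean zero in $C^{k,1/2}(\Sp)$ and those in $C^{k-2,1/2}(\Sp)$.
\item For a smooth ordinary differential equation with a parameter in a Banach space, the maximal solution of an initial value problem is unique. As a function of time and parameter, it is smooth and has an open domain \cite[chapter IV]{La1999}.
\end{enumerate}

\medskip\noindent
\emph{a. The hypersurface.} The metrics $g$ and $\tg$ have the same null geodesics up to parameterisation. For $\eps=0$ the generators are the $y$-lines in $\{w=0\}$, which are geodesics of $\tg$ by \eqref{eqn 3.2}. So for small $|\eps|$, the generator starting at $(w,y,\vartheta)=(\eps h(p),1,p)$ can be parameterised by $y\in[-1,2]$, smoothly in $(\eps,y,p)$. Its angular position $\Theta(\eps,y,p)$ equals $p$ when $\eps=0$. Hence $\uH^\eps$ extends across $\{y=0\}$ as a smooth embedded null hypersurface with coordinates $(y,p)$.

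\medskip\noindent
\emph{b. Its sections.} For $(\eps,x,\psi)$ near $\{0\}\times[0,1]\times\{0\}$ in $\mathbb{R}^2\times C^{k,1/2}(\Sp)$, consider the section $y=xe^{-\psi(p)}$ of $\uH^\eps$. Until step e, $x$ is an auxiliary label. Define $\gamma,\zeta,n^*$ on the section as in section \ref{sec 4}. Let $B$ be the right hand side of \eqref{eqn 2.2}, computed for $\tg$ with the Weyl tensor in place of the curvature tensor. The Weyl tensor and the trace-free part of the vector valued second fundamental form are conformally invariant, and $g$ is Ricci flat. Hence $B=r^2\nu$ for $x>0$.

The field $n$ is smooth on $\uH^\eps$ and $n^*$ depends only on the tangent plane of the section. So $\gamma$ and $\zeta$ are smooth functions of $\eps,x,p$ and the $1$-jet of $\psi$, while $B$ involves the $2$-jet. Consider the equation
\begin{equation}\label{eqn A.1}
\Delta_\gamma b+\kappa\,e^{2\psi}=B-\dv_\gamma\zeta,\qquad \int b(p)\dvol_{\cg}(p)=0,
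\end{equation}
for $b\in C^{k,1/2}$ and $\kappa\in\mathbb{R}$. By (i), the right hand side in $C^{k-2,1/2}$ and the linear operator on the left depend smoothly on $(\eps,x,\psi)$. By (ii), this operator is invertible when $\eps=0$, $\psi=0$, and hence nearby. So \eqref{eqn A.1} has a unique solution, and $b(\eps,x,\psi)$ is a smooth map into $C^{k,1/2}$. By spherical symmetry, $b(0,x,0)=0$.

\medskip\noindent
\emph{c. The section at null infinity.} For $x=0$ the section lies in $\{y=0\}$. The metric $\tg-4y^3\ed w^2$ is $r^{-2}$ times the Minkowski metric for $y>0$, and it agrees with $\tg$ to second order along $\{y=0\}$. So the Weyl tensor of $\tg$ vanishes there. Moreover, along $\{y=0\}$ we have $\tg(\partial_w,\cdot)=-2\,\ed y$, and the first derivatives of the coefficients of $q$ vanish. Thus $n^*=-\partial_w$ and $\tn\partial_w=0$ there, so $\zeta$ and the shear of $n^*$ vanish. We conclude that $B=0$ and $b=0$ at $x=0$, for all $\eps$ and $\psi$.

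A smooth map $F$ which vanishes at $x=0$ satisfies $F(x)/x=\int_0^1(\partial_xF)(tx)\,\ed t$. Therefore $B/x$ and $(1-e^b)/x$ are smooth in $(\eps,x,\psi)$, including at $x=0$.

\medskip\noindent
\emph{d. The foliation.} Consider a foliation by sections $\psi(x)$, labelled by $\log x$. Since $p$ is constant along the generators, the function $a$ in \eqref{eqn 3.3} is exactly $1-x\,\partial_x\psi$. On $1$-forms in two dimensions $\dv_{\sg}=r^{-2}\dv_\gamma$, so
\[
r_0^2x^{-2}e^{2\psi}\mu=r^2\mu=B-\dv_\gamma\zeta-\Delta_\gamma\log a .
\]
Comparing with \eqref{eqn A.1}, $\mu$ is constant on a leaf if and only if $\log a-b$ is. Any foliation can be relabelled so that $\log a$ has mean zero on each leaf and the initial leaf has $x=1$. The constant mass aspect function condition then becomes $a=e^b$, that is
\begin{equation}\label{eqn A.2}
\partial_x\psi=\frac{1-e^{b(\eps,x,\psi)}}{x},\qquad \psi|_{x=1}=0 .
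\end{equation}
By step c this is a smooth ordinary differential equation in $C^{k,1/2}$. For $\eps=0$ it has the solution $\psi=0$ on $[0,1]$. By (iii), for small $|\eps|$ it has a unique solution on $[0,1]$, smooth in $(\eps,x)$. Since $\partial_xy=e^{b-\psi}>0$, the sections with $0<x\leq1$ foliate $\uH^\eps\cap\{0<y\leq1\}$. This proves existence and uniqueness.

\medskip\noindent
\emph{e. Change of coordinates.} The area radius of a leaf is $R=r_0A/x$, where $4\pi A^2=\int e^{2\psi}\dvol_\gamma$. The function $A(\eps,x)>0$ is smooth, and equals $1$ if $\eps=0$ or $x=1$. The map
\[
(x,p)\longmapsto\big(r_0/R,\ \vartheta\big)=\big(x/A,\ \Theta(\eps,xe^{-\psi},p)\big)
\]
is $C^k$ in $(\eps,x,p)$ and is the identity for $\eps=0$. Its first component depends only on $(\eps,x)$ and fixes $x=0$ and $x=1$. So for small $|\eps|$ it is a diffeomorphism of $[0,1]\times\Sp$, which takes us to the coordinates of section \ref{sec 4}. Finally,
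\[
\varphi=\psi-\log A,\qquad R^{-2}\sg=e^{2\varphi}\gamma,\qquad R^3\nu=r_0A\,e^{-2\varphi}\,\frac{B}{x},
\]
and $R^2K$ is the Gauss curvature of $e^{2\varphi}\gamma$. The Gauss curvature of $\gamma$ involves only the $2$-jet of $\psi$, by the Gauss equation for $\tg$. All these quantities therefore have the stated regularity up to $x=0$. \qed

\end{document}
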